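\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}{\mathop{\mathrm{av}}\nolimits}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\Large Pinsker Type Inequalities on the Symmetric Group\\
and the Best Constant in Maurey's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to first order in $n$, the smallest $v_n$ such that
$W^2\le 2v_nD$ for every probability measure on the symmetric group $S_n$,
where $W$ and $D$ are its transportation distance and its information
divergence from the uniform distribution. Equivalently, $v_n$ is the best
constant in Maurey's concentration inequality. We show that $v_n\sim n/4$
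for the Hamming distance and $v_n\sim n/12$ for the transposition distance.
The known upper bounds were $n-1$ and $(n-1)/4$. We also find the
higher-order terms of the inequality, and we solve the vertex isoperimetric
problem asymptotically for both distances. For instance, if $A$ has measure
$a$, the permutations within $s\sqrt n$ transpositions of $A$ have measure at
least $\Phi(\Phi^{-1}(a)+\sqrt{12}\,s)-o(1)$, and this is best possible.
\end{abstract}

\section{Introduction}

Pinsker's inequality $D\ge\frac12V^2$, between information divergence and
variational distance, was proved with its best constant by Csisz\'ar
\cite{Cs} and Kemperman \cite{Ke}. Marton \cite{Ma} showed that it survives
the passage to $n$ independent coordinates: if $W$ is the transportation
distance for the Hamming metric, then $D\ge 2W^2/n$. In dual form this is the
bounded differences inequality \cite{Mc}, whose exponent $2t^2/n$ cannot be
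improved. For random permutations, a concentration inequality of the same
kind has been available since Maurey's note of 1979 \cite{Mau}, but its best
constant was not known.

Let $\mu$ be the uniform distribution on $S_n$, and let $\E$ denote
expectation under $\mu$. The Hamming distance $d_H(\pi,\pi')$ counts the
positions where $\pi$ and $\pi'$ differ. The transposition (or Cayley)
distance $d_T(\pi,\pi')$ is the least number of transpositions leading from
one to the other. For $d=d_H$ or $d_T$, call $f$ \emph{Lipschitz} if
$|f(\pi)-f(\pi')|\le d(\pi,\pi')$. For a probability measure $\nu$ on $S_n$
put
\[
D=\sum_\pi\nu(\pi)\log\frac{\nu(\pi)}{\mu(\pi)},\qquad
W=\max\{\E_\nu f-\E f:\ f\mbox{ Lipschitz}\},
\]
and let $v_n$ be the least constant for which $W^2\le2v_nD$ holds for all
$\nu$. By a theorem of Bobkov and G\"otze \cite{BG}, $v_n$ is also the least
constant such that
\begin{equation}\label{laplace}
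\log\E\,e^{\lambda(f-\E f)}\le v_n\lambda^2/2
\end{equation}
for all real $\lambda$ and all Lipschitz $f$. In particular $\Var f\le v_n$
and $\mu\{f\ge\E f+t\}\le e^{-t^2/2v_n}$.

Bobkov, Houdr\'e and Tetali \cite{BHT} studied this number under the name
\emph{subgaussian constant}. For $d_H$ they showed that it is of order $n$ and
at most $n-1$. The same martingale argument gives $v_n\le(n-1)/4$ for $d_T$,
and Samson \cite{Sa} obtained both bounds as transportation inequalities for
a wider class of measures. Talagrand's convex distance inequality \cite{Ta}
applies to more functions but has a worse constant. We are not aware of
smaller upper bounds, nor of a determination of $\lim v_n/n$ for either
distance. The related problem of finding sets with the smallest neighborhoods
was solved asymptotically for powers of a fixed graph by Alon, Boppana and
Spencer \cite{ABS}, by an argument that depends on the product structure.

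We will prove in Section 3 that
\[
\frac{n+1}4\le v_n\le\frac n4+O(n^{5/6})\ \mbox{ for }d_H,\qquad
\frac{n+1}{12}\le v_n\le\frac n{12}+O(n^{3/4})\ \mbox{ for }d_T .
\]
Thus the best exponents in Maurey's inequality are $(2-o(1))t^2/n$ and
$(6-o(1))t^2/n$. The first is the same as for independent coordinates. The
second is attained by the number of $i$ with $\pi(i)<i$.

The inequality which drives the proof is taken from Gilardoni's study of
Pinsker type inequalities for $f$-divergences \cite{Gi}. His method is to
bound the generating function from below by $(u-1)^2$ over a linear function
of $u$, with the slope fixed by matching Taylor coefficients at $u=1$, and
then to apply the Cauchy--Schwarz inequality under the resulting mixture of
the two measures. For the information divergence the pointwise bound is
already in \cite{Ke}. We use the method twice. The mixture yields the
constant $\frac1{12}$ as well as the constant $\frac14$, with no loss in
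either case. It also lets us ignore errors that are small only in mean
square, which is needed because our description of Lipschitz functions on
$S_n$ (Proposition \ref{profile}) is false in the uniform norm.

Section 2 fixes notation and gives the form of Gilardoni's inequality that we
need. Section 3 contains the main theorem, Section 4 the higher-order terms
and Section 5 the isoperimetric inequalities. Section 6 explains why the
statements are asymptotic. Proposition \ref{profile} is proved in an Appendix.

\section{Notation and preliminary considerations}

We treat both distances together, putting
\[
(\sigma^2,\gamma)=(\tfrac14,\tfrac16)\ \mbox{ for }d_H,\qquad
(\sigma^2,\gamma)=(\tfrac1{12},\tfrac14)\ \mbox{ for }d_T.
\]
The letter $C$ stands for absolute constants. A permutation is identified
with its set of pairs $(i,\pi(i))$. We write $\av$ for an average over
indices in $[m]=\{1,\dots,m\}$. For $m\times m$ matrices,
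$\langle h,k\rangle=\av(hk)$ and $\|h\|^2=\langle h,h\rangle$, and $h^\circ$
is the orthogonal projection of $h$ on the matrices with zero row and column
sums. A matrix $P\ge0$ is \emph{balanced} if each of its rows and columns has
average 1. In that case $\langle P-1,h\rangle=\langle P-1,h^\circ\rangle$.

The \emph{profile} of a function $f$ on $S_m$ is the matrix
\[
g(i,j)=\E[f\mid\pi(i)=j]-\E f ,
\]
which satisfies $g=g^\circ$. If $f$ changes by at most $c$ under a
transposition, then $|g(i,j)-g(i,l)|\le c$, as one sees by exchanging the
values $j$ and $l$. Hence $|g|\le c$. For Lipschitz functions, $c=2$ for
$d_H$ and $c=1$ for $d_T$.

It is convenient to write $\pi=\{(\rho_l,\kappa_l):l\in[m]\}$, with $\rho$ and
$\kappa$ independent uniform permutations. If $h=h^\circ$, then
\begin{equation}\label{cov}
\E\,h(\rho_l,\kappa_{l'})h(\rho_r,\kappa_{r'})=\omega_{lr}\,\omega_{l'r'}\|h\|^2,
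\end{equation}
where $\omega_{ll}=1$ and $\omega_{lr}=-1/(m-1)$ for $l\ne r$. It follows
that the linear statistic $\ell_a(\pi)=\sum_ia(i,\pi(i))$ has variance
$m^2\|a^\circ\|^2/(m-1)$. The covariance of $f$ and $\ell_g$ is $m\|g\|^2$,
so the Cauchy--Schwarz inequality gives
\begin{equation}\label{bessel}
\|g\|^2\le\Var f/(m-1).
\end{equation}

Now draw $\pi\in S_n$ from $\nu$ and reveal its pairs one at a time, in an
independent uniform order. When $m$ pairs remain, the permutations compatible
with the past form a copy of $S_m$, on which a Lipschitz $f$ is still
Lipschitz. Let $g_m$ be its profile there. The next pair is $(i,j)$ with
probability $P_m(i,j)/m^2$, where $P_m$ is balanced; for $\nu=\mu$ we would
have $P_m\equiv1$. Put $H(P)=\av(P\log P)$. Telescoping
$\E[f\mid\mbox{past}]$ and using the chain rule for $D$, we get
\begin{equation}\label{chain}
\E_\nu f-\E f=\sum_{m=1}^n\E_\nu\langle P_m-1,g_m\rangle,\qquad
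D=\sum_{m=1}^n\E_\nu H(P_m).
\end{equation}

We have $H(P)=\av\psi(P)$, where
$\psi(u)=u\log u-u+1=\frac12(u-1)^2-\frac16(u-1)^3+\cdots$. The only linear
denominator for which $(u-1)^2$ divided by it agrees with $2\psi$ to third
order is $(u+2)/3$. Following \cite{Gi}, we therefore define
\[
\Delta(P)=\av\frac{(P-1)^2}{(P+2)/3},\qquad\mbox{and we also put}\qquad
\eta_K(P)=\av\big(P\,1_{\{P>K\}}\big).
\]

\begin{lemma}\label{minorant}
If $P$ is balanced and $K\ge13$, then $\Delta\le\frac92$ and
$\Delta+(2\log K-5)\,\eta_K\le2H$.
\end{lemma}

{\sc Proof:} The function $2(u+2)\psi(u)-3(u-1)^2$ has a double zero at $u=1$
and second derivative $4(\log u+u^{-1}-1)\ge0$. Hence
$2\psi(u)\ge3(u-1)^2/(u+2)$ for all $u\ge0$. Next,
$(u-1)^2/(u+2)=u-4+9/(u+2)\le u+\frac12$. This proves the first claim, and
shows that $2\psi(u)-3(u-1)^2/(u+2)\ge u(2\log u-5)$. Use this bound where
$P>K$ and the previous one elsewhere. \eop

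\begin{corollary}\label{weighted}
For every matrix $h$,
\begin{equation}\label{cs}
\langle P-1,h\rangle^2\le\Delta\cdot\av\Big(h^2\,\frac{P+2}3\Big).
\end{equation}
If $|h|\le4$, then $|\langle P-1,h\rangle|\le\|h\|\sqrt{K\Delta}+4\eta_K$.
\end{corollary}

{\sc Proof:} The first claim is the Cauchy--Schwarz inequality. For the
second, apply it to $h1_{\{P\le K\}}$, and use $|P-1|\le P$ where $P>K$. \eop

\section{Second-order inequalities}

Two examples show what the constants should be. For $0\le k\le n$ let
\begin{equation}\label{examples}
a_k(i,j)=1_{\{(j-i)\bmod n\,<\,k\}},\qquad a_T(i,j)=\frac{(j-i)\bmod n}{n}.
\end{equation}
Since $0\le a_k\le1$, the statistic $\ell_{a_k}$ is Lipschitz for $d_H$. For
$k=\lfloor n/2\rfloor$ its variance is $k(n-k)/(n-1)\ge(n+1)/4$. The
statistic $\ell_{a_T}$ equals $\#\{i:\pi(i)<i\}$. A transposition raises one
value of $\pi$ and lowers another, so $\ell_{a_T}$ is Lipschitz for $d_T$.
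Its variance is $(n+1)/12$. We denote these two statistics by $f^*$.

The classical upper bounds come from applying Pinsker's inequality to each
row of $P_m$ in (\ref{chain}). This ignores the columns of $P_m$, which allow
us to add to $g_m$ any function of $j$. With that freedom we will bring $g_m$
close to a matrix of the following kind. Call $z$ \emph{admissible} for $d_H$
if $|z|\le\frac12$. Call it admissible for $d_T$ if
\[
z(i,j)=\av_l\,y(i,j,l),\qquad y(i,j,l)=-y(i,l,j),\qquad|y|\le\tfrac12 .
\]
In the second case each row of $z$ is the centered score sequence of a
generalized tournament, in the sense of Moon \cite{Mo}.

\begin{lemma}\label{admissible}
If $z$ is admissible and $P$ is balanced, then
$\langle P-1,z\rangle\le\sigma\sqrt{\Delta(P)}$. Also, $\|z^\circ\|\le\sigma$.
\end{lemma}

{\sc Proof:} For $d_H$ use (\ref{cs}) and $\av(P+2)/3=1$. For $d_T$, fix a row
$i$. Let $p$ be the nondecreasing step function on $[0,1]$ that takes each
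value $P(i,j)$ on an interval of length $1/m$, and put
$\theta=\int_0^1(2x-1)p(x)\,dx\in[0,1]$. By antisymmetry, $\av_jz(i,j)=0$ and
\begin{equation}\label{gini}
\av_j\,(P(i,j)-1)z(i,j)=\tfrac12\av_{j,l}\,(P(i,j)-P(i,l))\,y(i,j,l)
\le\tfrac14\iint|p(x)-p(x')|\,dx\,dx'=\frac\theta2 .
\end{equation}
Consider the mixture $r=(p+2)/3$ and the nonnegative function
$w(x)=1+\theta^2-2\theta(2x-1)$. Direct integration gives
\[
\int rw=1+\frac{\theta^2}3,\qquad
\int\sqrt w=\frac{(1+\theta)^3-(1-\theta)^3}{6\theta}=1+\frac{\theta^2}3,
\]
the case $\theta=0$ being trivial. Since
$(\int\sqrt w)^2\le\int r^{-1}\int rw$, we obtain
$\int r^{-1}\ge1+\theta^2/3$. The part of $\Delta$ belonging to this row is
\[
\Delta_i=\int\frac{(p-1)^2}r=9\Big(\int r^{-1}-1\Big)\ge3\theta^2 .
\]
Thus (\ref{gini}) is at most $\sqrt{\Delta_i/12}$, and Jensen's inequality
over $i$ gives the first claim. For the second, take
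$P=1+\epsilon z^\circ$ and let $\epsilon\downarrow0$. \eop

The next proposition is proved in the Appendix. Until Section 5 we only need
the case $\phi(x)=x$, in which $\Lambda=1$.

\begin{proposition}\label{profile}
Let $f$ be Lipschitz on $S_m$. Let $\phi$ be twice continuously
differentiable, with $0\le\phi'\le1$ and $|\phi''|\le m^{-1/2}$, and put
$\Lambda=\E\,\phi'(f)$. Then the profile of $\phi(f)$ can be written as
\[
g=\Lambda z^\circ+e,\qquad z\mbox{ admissible},\quad|e|\le4,\quad\|e\|\le Cm^{-\gamma}.
\]
\end{proposition}

\begin{theorem}\label{main}
{\bf (Pinsker type inequality for permutations).} For both distances and all
$n\ge2$,
\[
\sigma^2(n+1)\le v_n\le\sigma^2n+Cn^{1-\gamma}.
\]
Hence $D\ge(2-o(1))W^2/n$ for $d_H$ and $D\ge(6-o(1))W^2/n$ for $d_T$,
uniformly in $\nu$. The coefficients $2$ and $6$ are best possible.
\end{theorem}

{\sc Proof:} The lower bound follows from $v_n\ge\Var f^*$. For the upper
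bound, fix $K$ so large that $A=2\log K-5$ satisfies
$\sigma A\ge8\sqrt{9/2+A}$. Since $\Delta\le\frac92$ and $\eta_K\le1$,
\[
\sigma\Big(\sqrt{\Delta+A\eta_K}-\sqrt\Delta\Big)
\ge\frac{\sigma A\eta_K}{2\sqrt{9/2+A}}\ge4\eta_K .
\]
Let $f$ be Lipschitz and write $g_m=z^\circ+e$ as in Proposition
\ref{profile}. By Lemma \ref{admissible}, Corollary \ref{weighted} and Lemma
\ref{minorant},
\begin{align*}
\langle P_m-1,g_m\rangle
&\le\big(\sigma+\sqrt K\|e\|\big)\sqrt\Delta+4\eta_K\\
&\le\big(\sigma+\sqrt K\|e\|\big)\sqrt{\Delta+A\eta_K}
\le(\sigma+Cm^{-\gamma})\sqrt{2H(P_m)} .
\end{align*}
Now (\ref{chain}) and the Cauchy--Schwarz inequality give
\[
\E_\nu f-\E f\le\Big[\sum_{m=1}^n(\sigma+Cm^{-\gamma})^2\Big]^{1/2}\sqrt{2D},
\]
and the sum is at most $\sigma^2n+Cn^{1-\gamma}$. \eop

{\sc Remark.} Since $\Var f^*\le\max_f\Var f\le v_n$, the largest variance of
a Lipschitz function, called the spread constant in \cite{ABS}, is also
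$\sigma^2n+O(n^{1-\gamma})$.

\section{Higher-order inequalities}

When $W$ is of order $n$, the quadratic bound can be improved, just as
Pinsker's inequality can. The result is simplest in the form
(\ref{laplace}). Let
\[
\Gamma(\lambda)=\max_{0\le p\le1}\big[\log(1-p+pe^\lambda)-p\lambda\big]
\ \mbox{ for }d_H,\qquad
\Gamma(\lambda)=\log\frac{\sinh(\lambda/2)}{\lambda/2}\ \mbox{ for }d_T .
\]

\begin{theorem}\label{allorders}
For every $\lambda>0$,
$\displaystyle\lim_{n\to\infty}\frac1n\max_f\log\E\,e^{\lambda(f-\E f)}=\Gamma(\lambda)$,
where the maximum is over Lipschitz functions.
\end{theorem}

{\sc Proof:} Let $\nu$ be proportional to $e^{\lambda f}\mu$. By
(\ref{chain}),
\begin{equation}\label{tilt}
\log\E\,e^{\lambda(f-\E f)}=\lambda(\E_\nu f-\E f)-D
=\sum_m\E_\nu\big[\lambda\langle P_m-1,g_m\rangle-H(P_m)\big].
\end{equation}
For admissible $z$ we have $\lambda\langle P-1,z\rangle-H(P)\le\Gamma(\lambda)$.
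Indeed, for $d_H$ the Gibbs variational inequality bounds the left side by
$\log\av e^{\lambda(z-\av z)}$. By convexity this is at most the expression
defining $\Gamma$, at $p=\av z+\frac12$. For $d_T$ use (\ref{gini}) and,
in each row, $\lambda\theta/2-\int p\log p\le\log\int_0^1e^{\lambda(x-1/2)}dx$.

For large $m$, take $K=m^\gamma$ in Lemma \ref{minorant} and Corollary
\ref{weighted}. This gives
$\lambda|\langle P-1,e\rangle|\le\epsilon_m(1+H(P))$, where $\epsilon_m\to0$
depends only on $m$ and $\lambda$. The $m$-th term of (\ref{tilt}) is then at
most $(1-\epsilon_m)\Gamma(\lambda/(1-\epsilon_m))+\epsilon_m$, which tends to
$\Gamma(\lambda)$. Every term is at most $2\lambda$, so the upper bound
follows.

For the lower bound we use van der Waerden's inequality, proved by Egorychev
\cite{Eg} and Falikman \cite{Fa}: a doubly stochastic $n\times n$ matrix has
permanent at least $n!/n^n$. If $a$ is one of the matrices (\ref{examples}),
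all rows and columns of $e^{\lambda a}$ have the same sum. Therefore, for any
real $\lambda$,
\begin{equation}\label{vdw}
\E\,e^{\lambda(\ell_a-\E\ell_a)}\ge\big(\av e^{\lambda(a-\av a)}\big)^n .
\end{equation}
Take $a=a_{\lfloor pn\rfloor}$ with the maximizing $p$, or $a=a_T$, and let
$n\to\infty$. \eop

{\sc Remark.} By duality, Theorem \ref{allorders} says that
$\liminf D/n\ge\Gamma^*(w)=\sup_{\lambda>0}[\lambda w-\Gamma(\lambda)]$
whenever $W/n\to w$, and that no larger increasing convex function has this
property. For $d_H$, $\Gamma^*(w)=2w^2+\frac49w^4+\cdots$ is Vajda's tight
lower bound for the divergence at variational distance $2w$ \cite{Va,FHT}.
For $d_T$, $\Gamma^*(w)=6w^2+\frac{36}5w^4+\cdots$ is the Cram\'er transform
of the uniform distribution on $[-\frac12,\frac12]$.

\section{Isoperimetric inequalities}

Let $A^t=\{\pi:d(\pi,A)\le t\}$, and let $I_n(a,t)$ be the least value of
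$\mu(A^t)$ over sets with $\mu(A)\ge a$. Let $\Phi$ be the standard normal
distribution function and $J=\Phi'\circ\Phi^{-1}$, so that $JJ''=-1$. Part
(ii) below goes through Bobkov's functional form of the Gaussian
isoperimetric inequality \cite{Bo}, which we derive by the martingale
argument of Capitaine, Hsu and Ledoux \cite{CHL}.

\begin{theorem}\label{iso}
{\bf (Isoperimetric inequality for permutations).} Fix $0<a<1$.

(i) If $t/\sqrt n\to\infty$ and $t/n\to0$, then
$\log(1-I_n(a,t))\sim-t^2/(2\sigma^2n)$.

(ii) For every $s>0$, $I_n(a,s\sqrt n)\to\Phi(\Phi^{-1}(a)+s/\sigma)$.

\noindent In both cases the limit is approached by sets of the form
$\{f^*\le c\}$.
\end{theorem}

{\sc Proof:} (i) If $\mu(A)\ge a$, the Lipschitz function $f=d(\cdot,A)$
vanishes with probability at least $a$. Since $\Var f=O(n)$, we have
$\E f=O(\sqrt n)$. Hence $1-\mu(A^t)\le\exp\{-(t-\E f)^2/2v_n\}$, which is one
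half of (i). For the other half, Theorem \ref{main} and (\ref{vdw}) show that
$\log\E\,e^{\lambda(f^*-\E f^*)}\sim n\sigma^2\lambda^2/2$ as $n\to\infty$ and
$\lambda\to0$. By the G\"artner--Ellis theorem \cite{DZ},
$\log\mu\{f^*>\E f^*+t'\}\sim-t^2/(2\sigma^2n)$ whenever $t'\sim t$. Take
$A=\{f^*\le c\}$ with $c=\E f^*+O(\sqrt n)$ large enough that $\mu(A)\ge a$,
and note that $A^t\subset\{f^*\le c+t\}$.

(ii) By Hoeffding's combinatorial central limit theorem \cite{Ho},
$(f^*-\E f^*)/(\sigma\sqrt n)$ is asymptotically standard normal. The last
inclusion then gives the upper bound for $I_n$.

For the lower bound let $f=d(\cdot,A)$ and $X=f/\sqrt n$. Fix a nondecreasing
$C^2$ function $\chi$ with values in $[\delta,1-\delta]$, where $\delta>0$,
and with $\chi',|\chi''|\le B$. Reveal the pairs of a uniform $\pi$ in random
order. Let $\E_k$ be the conditional expectation after $k$ steps, and put
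$u_k=\E_k\chi(X)$, $\Lambda_k=\E_k\chi'(X)$ and $m=n-k$. Apply Proposition
\ref{profile} with $\phi(x)=\sqrt n\,\chi(x/\sqrt n)/B$, together with
$\|z^\circ\|\le\sigma$. With constants depending on $\chi$, we get
\[
|u_{k+1}-u_k|=O(n^{-1/2}),\qquad
\E_k(u_{k+1}-u_k)^2\le\frac{\sigma^2\Lambda_k^2+O(m^{-\gamma})}n .
\]
Taylor's formula and $JJ''=-1$ now give
\[
[\E_kJ(u_{k+1})]^2\ge J(u_k)^2-\frac{\sigma^2\Lambda_k^2+O(m^{-\gamma})}n .
\]
So the plane vectors $V_k=(J(u_k),\,\sigma\sqrt{k/n}\,\Lambda_k)$ satisfy
$|\E_kV_{k+1}|^2\ge|V_k|^2-O(m^{-\gamma}/n)$. As $|V_k|\ge J(\delta)$, it
follows that $\E_k|V_{k+1}|\ge|V_k|-O(m^{-\gamma}/n)$. Summing over $k$,
\begin{equation}\label{bobkov}
J(\E\chi(X))\le\E J(\chi(X))+\sigma\,\E\chi'(X)+O(n^{-\gamma}).
\end{equation}

For any sequence of sets with $\mu(A)\ge a$ the laws of $X$ are tight, by the
start of (i). Let $G$ be the distribution function of a subsequential limit.
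Then $G(0)\ge a$, and the limit satisfies (\ref{bobkov}) without error term.
Letting $\delta\to0$, it does so also for $\chi$ with values in $[0,1]$. Take
$\chi(y)=\chi_0((y-x)/\epsilon)$, where $\chi_0$ increases smoothly from 0 to
1 on $[0,1]$. The function $G_\epsilon(x)=1-\E\chi(X)$ lies between $G(x)$ and
$G(x+\epsilon)$, and (\ref{bobkov}) yields
\[
\sigma G_\epsilon'(x)\ge J(G_\epsilon(x))-[G(x+\epsilon)-G(x)].
\]
Integrating and letting $\epsilon\to0$, we find that
$\sigma[G(x_2)-G(x_1)]\ge\int_{x_1}^{x_2}J(G)\,dx$ for all $x_1<x_2$. Hence
the nondecreasing function $\Phi^{-1}(G)$ has derivative at least $1/\sigma$
almost everywhere on $\{0<G<1\}$. Therefore
$G(x)\ge\Phi(\Phi^{-1}(a)+x/\sigma)$ for $x\ge0$. Along the subsequence,
$\liminf\mu(A^{s\sqrt n})\ge G(s-)$, and (ii) follows. \eop

\section{A note about finite $n$}

The error in Proposition \ref{profile} cannot be made uniformly small. For
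$d_H$, let $f$ equal 2 if $\pi(1)=1$ or $\pi(2)=2$, and 0 otherwise. This
function is Lipschitz and has $g(1,1)+g(2,2)-g(1,2)-g(2,1)=4$ for every $m$.
The same alternating sum is at most 2 for $z^\circ$ when $z$ is admissible.
An estimate of $\langle P-1,e\rangle$ by $\max|e|$ times the variational
distance would thus be of no use, and this is why we needed (\ref{cs}).

Nor is the lower bound in Theorem \ref{main} always exact. On $S_3$, give the
even permutations the values $\frac32,\frac32,-\frac32$ and the odd ones the
value $-\frac12$. This function is Lipschitz for $d_H$ and has variance
$\frac54$, while $\sigma^2(n+1)=1$. We do not know the true order of
$v_n-\sigma^2n$. The constant $C$ produced by our proof of Theorem \ref{main}
is very large, and we have not tried to reduce it.

\section{Appendix}

Here we prove Proposition \ref{profile}. Put $u=\phi(f)$, which is Lipschitz.
Since $|g|\le2$ and $|z^\circ|\le2$, the bound $|e|\le4$ is automatic, and we
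may assume that $m\ge3$. Under a transposition, $\phi'(f)$ changes by at most
$2/\sqrt m$ for $d_H$ and $1/\sqrt m$ for $d_T$. So its mean moves by no more
than this amount each time we condition on one more pair of $\pi$.

\medskip
{\sc Proof for $d_H$:} We first extend $f$ to all sets $M\subset[m]^2$ by a
one-sided form of McShane's formula \cite{McS},
\[
F(M)=\max_{\pi'}\{f(\pi')-|\pi'\setminus M|\},\qquad U(M)=\phi(F(M)).
\]
Then $F(\pi)=f(\pi)$, and adding one pair to $M$ increases each of $F$ and $U$
by an amount in $[0,1]$. With $\rho$ and $\kappa$ as in Section 2, let
$M_k=\{(\rho_l,\kappa_l):l>k\}$. Fix $k=\lceil m^{1/3}\rceil$ and define
\[
b(i,j)=\E[U(M_{k-1})\mid\rho_k=i,\kappa_k=j],\qquad
c(i,j)=\E[U(M_k)\mid\rho_k=i,\kappa_k=j].
\]
We will show that $b-c$ is nearly of the required form, that $b^\circ$ is
close to $g$, and that $c^\circ$ is small.

Both $F(M_{k-1})$ and $F(M_k)$ lie in $[f(\pi)-k,f(\pi)]$. Hence
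$0\le U(M_{k-1})-U(M_k)\le\phi'(f(\pi))+k/\sqrt m$, and
$0\le b-c\le\Lambda+(k+2)/\sqrt m$. So there is a matrix $z$ with
$|z|\le\frac12$ such that
\begin{equation}\label{h1}
|b-c-\Lambda(z+\tfrac12)|\le(k+2)/\sqrt m .
\end{equation}

Next let $h=g-b^\circ$ and $R=u(\pi)-U(M_{k-1})\in[0,k]$. By exchangeability,
$\E[R\mid\rho_l=i,\kappa_l=j]=g(i,j)+\E u-b(i,j)$ for every $l\ge k$. The sum
$S=\sum_{l\ge k}h(\rho_l,\kappa_l)$ has $N=m-k+1\ge m/2$ terms and mean zero.
We have $\E RS=N\|h\|^2$, while $\E S^2\le2N\|h\|^2$ by (\ref{cov}). Since
$\Var R\le k^2/4$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{h2}
\|g-b^\circ\|\le k/\sqrt{2N}\le k/\sqrt m .
\end{equation}

Finally, $M_k$ does not depend on the order of $\rho_1,\dots,\rho_k$, nor on
that of $\kappa_1,\dots,\kappa_k$. Hence
$c(i,j)=\E[U(M_k)\mid\rho_l=i,\kappa_{l'}=j]$ for all $l,l'\le k$. Let $Y$ be
the conditional expectation of $U(M_k)$ given these $2k$ variables.
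Exchanging two entries of $\rho$ or of $\kappa$ replaces at most two pairs of
$M_k$, and so changes $U(M_k)$ by at most 2. If the $2k$ variables are
revealed one at a time, each martingale increment therefore ranges over an
interval of length 2, and $\Var Y\le2k$. The sum
$S'=\sum_{l,l'\le k}c^\circ(\rho_l,\kappa_{l'})$ has mean zero and satisfies
$\E YS'=k^2\|c^\circ\|^2$. By (\ref{cov}),
\[
\E S'^2=\Big(k-\frac{k(k-1)}{m-1}\Big)^2\|c^\circ\|^2\le k^2\|c^\circ\|^2 .
\]
It follows that $\|c^\circ\|\le\sqrt{2/k}$. Combining this with (\ref{h1}) and
(\ref{h2}),
\[
\|g-\Lambda z^\circ\|\le\frac{2k+2}{\sqrt m}+\sqrt{\frac2k}\le Cm^{-1/6}.
\]
\eop

{\sc Proof for $d_T$:} For $i\ne k$ and $j\ne l$ let
\[
q(i,j,k,l)=\E[u\mid\pi(i)=j,\pi(k)=l]-\E u,\qquad
r(i,j,k,l)=q(i,j,k,l)-g(i,j)-g(k,l).
\]
A transposition changes $u(\pi)$ by at most $\phi'(f(\pi))+1/\sqrt m$. Hence
\begin{equation}\label{t1}
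|q(i,j,k,l)-q(i,l,k,j)|\le\Lambda+3/\sqrt m .
\end{equation}

We first show that $r$ is small. Fix $(i,j)$, and on the copy
$\{\pi(i)=j\}$ of $S_{m-1}$ define
\[
w(\pi)=\av_{j'}\,[u(\pi)-u(\tau_{jj'}\pi)],
\]
where $\tau_{jj'}$ exchanges the values $j$ and $j'$. Then $|w|\le1$. The
mean of $w$ is $g(i,j)$, because $\tau_{jj'}\pi$ is uniform on $S_m$ when $j'$
is uniform. Now condition also on $\pi(k)=l$. If $j'$ is uniform among the
values other than $l$, then $\tau_{jj'}\pi$ is uniform among the permutations
sending $k$ to $l$. So these $m-1$ terms of $w$ have average conditional mean
$q(i,j,k,l)-g(k,l)$. All terms are bounded by 1, and thus the profile of $w$
at $(k,l)$ is within $2/m$ of $r(i,j,k,l)$. By (\ref{bessel}) applied to $w$,
the mean square of $r$ is at most $C/m$.

Put $x_{jl}(i)=g(i,j)-g(i,l)\in[-1,1]$. The difference in (\ref{t1}) equals
$x_{jl}(i)-x_{jl}(k)+r(i,j,k,l)-r(i,l,k,j)$. Therefore
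\begin{equation}\label{t2}
\delta_{jl}=\av_{i,k}\,\big(x_{jl}(i)-x_{jl}(k)-\Lambda\big)_+^2
\qquad\mbox{satisfies}\qquad\av_{j,l}\,\delta_{jl}\le C/m .
\end{equation}
For $j<l$, the intermediate value theorem gives $b=b(j,l)\in[-1,1]$ such that
\[
\av_i\,\big(x_{jl}(i)-b-\Lambda/2\big)_+^2=\av_k\,\big(b-\Lambda/2-x_{jl}(k)\big)_+^2 .
\]
Call this common value $\alpha$. Each term on the right is at most 4, so a
fraction at least $\alpha/4$ of the indices $k$ have
$x_{jl}(k)<b-\Lambda/2$. Keeping only those $k$ in (\ref{t2}), we get
$\delta_{jl}\ge\alpha^2/4$.

Set $b(l,j)=-b(j,l)$ and $b(j,j)=0$. Let $\Lambda y(i,j,l)$ be the point of
$[-\Lambda/2,\Lambda/2]$ nearest to $x_{jl}(i)-b(j,l)$, with $y=0$ if
$\Lambda=0$. Then $y$ is antisymmetric in $(j,l)$ and $|y|\le\frac12$, so
$z=\av_ly$ is admissible. Moreover,
\[
\av_{i,j,l}\,\big(x_{jl}(i)-b(j,l)-\Lambda y(i,j,l)\big)^2
\le4\av_{j,l}\sqrt{\delta_{jl}}\le Cm^{-1/2}.
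\]
Since $\av_lx_{jl}(i)=g(i,j)$, Jensen's inequality shows that the matrix
$g(i,j)-\av_lb(j,l)-\Lambda z(i,j)$ has norm at most $Cm^{-1/4}$. The middle
term depends only on $j$, so the projection $\circ$ removes it, and
$\|g-\Lambda z^\circ\|\le Cm^{-1/4}$. \eop

\end{document}
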